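\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Positively Curved Souls]{The Converse of the Soul Theorem for Prescribed Positively Curved Souls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheeger and Gromoll asked which vector bundles carry complete metrics of non-negative curvature. We answer negatively the version of their question in which a positively curved metric on the soul is given in advance. In dimension at least three, every positively curved metric is $C^1$-close to positively curved metrics which, up to any fixed codimension, are souls only with flat normal bundle. We also find metrics $C^2$-close to the round four-sphere over which only finitely many bundles of rank at most four occur.
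\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much can an open manifold of non-negative curvature twist around its core? By the Soul Theorem of Cheeger--Gromoll \cite{CG}, a complete open manifold $M$ with non-negative sectional curvature is diffeomorphic to the normal bundle of a closed totally geodesic submanifold, its \emph{soul}. The twisting is measured by the curvature of the normal connection. If the soul is simply connected and this curvature vanishes, then $M$ is a Riemannian product (Strake \cite{Strake}, Yim \cite{Yim}).

Cheeger and Gromoll asked for a converse, and Yau \cite[Problem 6]{Yau} singled out the bundles over positively curved manifolds. The problem comes in two forms, depending on whether one may change the metric on the base. This paper deals with the form in which one may not.

\begin{question}\label{q}
Let $(B,g)$ be a closed manifold of positive sectional curvature. Is every vector bundle over $B$ the normal bundle of a soul isometric to $(B,g)$?
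\end{question}

There is a good supply of examples. The tangent bundle of a round sphere is such a normal bundle, and so is any bundle over a round sphere after adding a trivial summand (Rigas \cite{Rigas}). Grove--Ziller \cite{GZ} realized all bundles over $S^4$, with souls that are not round. The known obstructions rely either on an infinite fundamental group or on planes of zero curvature in the soul (see \"Ozaydin--Walschap \cite{OW} and Belegradek--Kapovitch \cite{BK}). The finiteness theorems of Guijarro--Walschap \cite{GW} and Tapp \cite{TappFin} assume an upper bound for curvatures of $M$. As far as we know, no bundle has been excluded over any positively curved soul.

We show that the answer to Question \ref{q} is negative on every manifold of dimension at least three that admits positive curvature. In fact, one can exclude all non-flat bundles of bounded rank at once.

\begin{theorem}\label{thm:main}
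Let $(B,g_0)$ be a closed connected manifold of dimension $n\geq3$ with positive sectional curvature. Let $k\geq1$ and $\epsilon>0$. Every $C^1$-neighborhood of $g_0$ contains a non-empty $C^2$-open set $\U$ of metrics with $0<\sec<\max\sec_{g_0}+\epsilon$ and the following property. If a complete open manifold $M$ with $\sec\geq0$ has a soul of codimension at most $k$ isometric to $(B,g)$, $g\in\U$, then the normal connection of the soul is flat. In particular, if $B$ is simply connected, then $M$ is the Riemannian product of $(B,g)$ and a manifold diffeomorphic to a Euclidean space.
\end{theorem}

For instance, for $n\geq3$ some positively curved metric on $S^n$ is not the soul of any non-negatively curved metric on $TS^n$ with the tangent bundle as normal bundle, unless that bundle is trivial. The metrics of Theorem \ref{thm:main} have very small curvature at some points. Obstructions persist, however, under arbitrarily strong pinching.

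\begin{theorem}\label{thm:pinched}
Every $C^2$-neighborhood of the round metric on $S^4$ contains a non-empty $C^2$-open set $\U$ with the following property. Only finitely many vector bundles of rank at most four are normal bundles of souls isometric to $(S^4,g)$ with $g\in\U$.
\end{theorem}

Recall that there are infinitely many bundles of ranks three and four over $S^4$. Neither theorem assumes an upper bound on the curvature of $M$, or that its metric is a connection metric.

Two features of Theorem \ref{thm:main} are sharp. It fails for $n=2$, since every plane bundle over a positively curved two-sphere has a connection with parallel curvature and is realized with that soul (Strake--Walschap \cite{SW}). Also, $C^1$ cannot be replaced by $C^2$. If $g$ is $C^2$-close to the Fubini--Study metric, the Hopf connection lifts $g$ to a positively curved metric on $S^{2m+1}$. Then $S^{2m+1}\times_{S^1}\R^2$ has $(\mathbb{CP}^m,g)$ as its soul.

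We do not settle the other form of the problem, in which the metric on the base is free. We also do not know whether $\U$ can be chosen independently of $k$, or whether the conclusion of Theorem \ref{thm:pinched} holds for the round metric itself.

\subsection{Preliminaries and outline of the steps}\label{sec:prelim}
Let $E\to(B,g)$ be a Euclidean vector bundle with a metric connection $\nabla$. Its curvature $\Omega$ is a 2-form with values in $\so(E)$. We put $\|T\|^2=-\frac12\tr T^2$ for $T\in\so(E)$, and $\|\Omega\|^2=\sum_{a<b}\|\Omega(X_a,X_b)\|^2$ for an orthonormal basis $X_a$. Along a unit speed geodesic $c$ we write
\[
Z=\Omega(\dot c,\cdot),\qquad Z'=(\nabla_{\dot c}\Omega)(\dot c,\cdot),
\]
and we denote by $K_c(t)$ the largest sectional curvature of $B$ at $c(t)$.

The curvature of $M$ enters the proofs only through the following inequality.

\begin{theorem}[Tapp \cite{Tapp}, Theorem A]\label{thm:tapp}
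Let $B$ be a soul of a complete open manifold $M$ with $\sec\geq0$, and let $\Omega$ be the curvature of its normal connection. Let $W,V$ be parallel normal fields along a geodesic $c$ of $B$. Set $z=\lr{\Omega(\dot c,\cdot)W,V}$ and $\kappa=\lr{R^M(W,V)V,W}$. Then, for every $Y$ tangent to $B$,
\begin{equation}\label{eq:tapp}
z'(Y)^2\leq\Big(|z|^2+\tfrac23\kappa''\Big)\lr{R^B(\dot c,Y)Y,\dot c}.
\end{equation}
\end{theorem}

Our approach comes from Speran\c ca's work on totally geodesic Riemannian foliations \cite[Section 2]{Sp}. In that setting, non-negative curvature gives \eqref{eq:tapp} without the term $\kappa''$, as a discriminant inequality. Speran\c ca reads it as a differential inequality $|z'|\leq a|z|$ and integrates it with Gronwall's lemma. Information on the integrability tensor thus travels along geodesics, and its value at a single point determines the tangent space of the dual leaf.

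For a general soul, the term $\kappa''$ has no sign and no a priori bound, so Gronwall's lemma does not apply. We observe that the inequality can still be integrated. After taking a trace, $\kappa$ becomes a function on $B$, and \eqref{eq:tapp} itself forces this function to be semiconvex.

Assume that $\sec_g>0$. We call a metric connection \emph{admissible} if there is a smooth function $s\colon B\to\R$ such that
\begin{equation}\label{eq:adm}
\|Z'\|^2\leq K_c\,\big(\|Z\|^2+(s\circ c)''\big)
\end{equation}
along every unit speed geodesic $c$. Normal connections of souls are admissible (Lemma \ref{lem:adm}). The next result replaces Gronwall's lemma.

\begin{theorem}\label{thm:est}
Let $B$ be closed, with $0<\sec\leq K_0$ and diameter $D$. Consider an admissible connection and put $\Lambda=\max\|\Omega\|$. Then:
\begin{enumerate}[$(a)$]
\item $|ds|\leq D\Lambda^2$;
\item $\int_0^\ell\|Z'\|^2\leq(\ell+2D)\,\Lambda^2\max K_c$ for every unit speed geodesic $c\colon[0,\ell]\to B$;
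\item $\int_B\varphi\|\nabla\Omega\|^2\leq C(n)K_0\Lambda^2\int_B(\varphi+D|d\varphi|)$ for every Lipschitz function $\varphi\geq0$.
\end{enumerate}
\end{theorem}

Item $(c)$ makes $\Omega/\Lambda$ equicontinuous up to conjugation, however large or small $\Lambda$ is. Hence what $(b)$ says on a finite, almost dense family of geodesics holds approximately on all geodesics. We lower the curvature of $B$ along such a family, which changes the metric very little in the $C^1$-norm. If the curvature is lowered almost to zero, $\Omega/\Lambda$ converges to a parallel object, and a suitable limit metric carries none. If it is lowered only slightly on the round sphere and $\Lambda\to\infty$, the limit violates a sharp eigenvalue estimate.

Section \ref{sec:est} proves Theorem \ref{thm:est}. Section \ref{sec:limits} describes the limits of $\Omega/\Lambda$. The metrics are built in section \ref{sec:test}, where both main theorems are proved.

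\section{A Gronwall-type estimate for souls}\label{sec:est}

We first take the trace of Tapp's inequality.

\begin{lem}\label{lem:adm}
The normal connection of a positively curved soul is admissible.
\end{lem}
\begin{proof}
Let $e_1,\dots,e_k$ be a parallel orthonormal normal frame along a unit speed geodesic $c$. Let $z_{ab},\kappa_{ab}$ be as in Theorem \ref{thm:tapp} for $W=e_a$, $V=e_b$. Since $\sec>0$, \eqref{eq:tapp} shows that $|z_{ab}|^2+\frac23\kappa_{ab}''\geq0$. The covector $z_{ab}'$ annihilates $\dot c$. Maximizing over unit vectors $Y\perp\dot c$, we get
\[
|z_{ab}'|^2\leq K_c\Big(|z_{ab}|^2+\tfrac23\kappa_{ab}''\Big).
\]
Summing over $a<b$ gives \eqref{eq:adm} with $s=\frac23\sum_{a<b}\kappa_{ab}$. This sum does not depend on the frame, so it is a smooth function on $B$.
\end{proof}

Inequality \eqref{eq:adm} sees only part of $\nabla\Omega$. The Bianchi identity recovers the rest.

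\begin{lem}\label{lem:polar}
Let $T(X,Y,W)$ be a vector-valued trilinear form which is skew in $Y,W$ and has vanishing cyclic sum. Then
\[
\|T\|\leq C(n)\max_{|X|=1}\|T(X,X,\cdot)\|.
\]
\end{lem}
\begin{proof}
The two hypotheses give
\[
3T(X,Y,W)=\big(T(X,Y,W)+T(Y,X,W)\big)-\big(T(X,W,Y)+T(W,X,Y)\big).
\]
Each bracket is a polarization of $X\mapsto T(X,X,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Since $K_c>0$ and $\|Z\|\leq\Lambda$, inequality \eqref{eq:adm} implies
\begin{equation}\label{eq:semiconvex}
\Hess s+\Lambda^2g\geq0.
\end{equation}
Integrate \eqref{eq:semiconvex} along minimizing geodesics issuing from a maximum point of $s$. This gives $s\geq\max s-\frac12\Lambda^2D^2$ on $B$. Now let $c$ start at an arbitrary point $x$, in the direction of the gradient of $s$. Then
\[
\max s\geq s(c(D))\geq s(x)+D|ds_x|-\tfrac12\Lambda^2D^2\geq\max s+D|ds_x|-\Lambda^2D^2,
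\]
which is $(a)$.

The last factor in \eqref{eq:adm} is non-negative. By $(a)$, its integral over $[0,\ell]$ is at most $(\ell+2D)\Lambda^2$. This proves $(b)$.

The form in \eqref{eq:semiconvex} is non-negative, so its value on a unit vector $X$ is bounded by its trace. Thus
\[
\|(\nabla_X\Omega)(X,\cdot)\|^2\leq K_0\big(n\Lambda^2+\tr\Hess s\big).
\]
By Lemma \ref{lem:polar} and the Bianchi identity, the same bound holds for $\|\nabla\Omega\|^2$, up to a factor $C(n)$. Multiplying by $\varphi$, integrating by parts and using $(a)$ gives $(c)$.
\end{proof}

\section{Limits of normalized curvatures}\label{sec:limits}

Throughout this section, $g_j$ are metrics on $B$ converging in $C^1$ to a smooth metric $g$, and $E_j\to B$ are Euclidean bundles of a fixed rank $k$ with metric connections. We write their curvatures as $\Omega_j=\Lambda_jF_j$, with constants $\Lambda_j>0$. We call the sequence \emph{controlled} if there is a constant $C$ such that, for all $j$ and all $g$-balls $B_r$,
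\begin{equation}\label{eq:morrey}
\|F_j\|\leq C,\qquad\int_{B_r}\|\nabla F_j\|^2\leq Cr^{n-1}.
\end{equation}

Suppose that $0<\sec_{g_j}\leq K_0$, that the connections are admissible and non-flat, and that $\Lambda_j=\max\|\Omega_j\|$. Then the sequence is controlled. To see this, apply Theorem \ref{thm:est}$(c)$ to a function $\varphi$ which equals $1$ on $B_r$, vanishes outside $B_{2r}$ and has $|d\varphi|\leq C/r$.

We will use Morrey's lemma \cite[Theorem 7.19]{GT}: a function $u$ with $\int_{B_r}|du|^2\leq Cr^{n-1}$ on all small balls satisfies a local $C^{1/2}$-estimate depending only on $C$. The Christoffel symbols of $g_j$ converge uniformly. Hence the coordinate components $F_j(\partial_a,\partial_b)$, viewed as sections of $\so(E_j)$, also satisfy \eqref{eq:morrey}.

An orthonormal basis of the fiber turns $F_j(x)$ into a linear map $\Lambda^2T_xB\to\so(k)$. Its conjugacy class under $O(k)$ is well defined, and we denote it by $[F_j(x)]$.

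\begin{lem}\label{lem:unif}
Along a subsequence of a controlled sequence, $[F_j]$ converges uniformly to a continuous family $[F]$ of conjugacy classes.
\end{lem}
\begin{proof}
Work in a chart and fix a point $y$. Let $u(x)$ be the distance between the orbits $[F_j(x)]$ and $[F_j(y)]$ in $\mathrm{Hom}(\Lambda^2\R^n,\so(k))$. Using parallel frames of $E_j$ along curves, we see that $|du|\leq C(1+\|\nabla F_j\|)$ almost everywhere. Morrey's lemma gives $u(x)\leq C|x-y|^{1/2}$, with $C$ independent of $j$ and $y$. The Arzel\`a--Ascoli theorem concludes the proof.
\end{proof}

In particular, every continuous conjugation-invariant function of $F_j$ converges uniformly. The nature of the limit depends on the behavior of $\Lambda_j$.

\subsection{Bounded curvatures}

\begin{prop}\label{prop:bounded}
Suppose that the sequence is controlled and $\Lambda_j\to\lambda<\infty$. Every point lies in a coordinate ball on which, along a subsequence and in suitable orthonormal frames, the connection forms $A_j$ and the forms $F_j$ converge uniformly. The limits $A$ and $F$ are continuous, $F$ is of class $W^{1,2}$, and
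\begin{equation}\label{eq:weak}
dA+A\wedge A=\lambda F,\qquad dF+[A\wedge F]=0
\end{equation}
in the sense of distributions.
\end{prop}
\begin{proof}
Trivialize $E_j$ by parallel transport along the coordinate rays. Then
\[
A_j(x)=\Lambda_j\int_0^1t\,F_j(tx)(x,\cdot)\,dt,
\]
so $A_j$ is uniformly bounded. Therefore the matrix entries of $F_j$ satisfy \eqref{eq:morrey} with ordinary derivatives. On a smaller ball they are bounded in $W^{1,2}$ and in $C^{1/2}$, and a subsequence converges uniformly. By the displayed formula, $A_j$ converges uniformly as well. The structure equation and the Bianchi identity pass to the limit.
\end{proof}

\subsection{Unbounded curvatures}
When $\Lambda_j\to\infty$, the limit is abelian and is described by multivalued forms. The same phenomenon is familiar in gauge theory from the work of Taubes \cite{Taubes}.

\begin{prop}\label{prop:unbounded}
Suppose that the sequence is controlled, that $\Lambda_j\to\infty$, and that $[F_j]\to[F]$ uniformly. Then:
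\begin{enumerate}[$(1)$]
\item Each $F(x)$ has abelian image. It is therefore unitarily conjugate to $i\,\mathrm{diag}(\omega_1,\dots,\omega_k)$, for an unordered $k$-tuple of real 2-forms depending continuously on $x$.
\item Call $x$ \emph{regular} if the number of distinct forms in this tuple is constant near $x$. The regular points form an open dense set. Near each of them, the distinct forms can be labeled as continuous closed 2-forms of class $W^{1,2}$.
\end{enumerate}
\end{prop}

We call $\omega_1,\dots,\omega_k$ the \emph{eigenforms} of the limit.

\begin{proof}
In a chart, put $P=F_j(\partial_a,\partial_b)$ and $Q=F_j(\partial_c,\partial_d)$. These are sections of $\so(E_j)$, and
\[
\nabla_a\nabla_bQ-\nabla_b\nabla_aQ=\Lambda_j[P,Q].
\]
Pair this identity with $\varphi[P,Q]$, where $\varphi\geq0$ is a cutoff function, and integrate by parts. By \eqref{eq:morrey},
\[
\Lambda_j\int\varphi\,\|[P,Q]\|^2\leq C\int_B\big(1+\|\nabla F_j\|^2\big)\leq C.
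\]
The function $\|[P,Q]\|$ converges uniformly, so its limit vanishes. Hence $F(x)$ has abelian image. The continuity of the tuple follows from that of $[F]$ and the compactness of $U(k)$. This proves $(1)$.

The number of distinct eigenforms is bounded and lower semicontinuous, so the regular points form an open dense set. Near a regular point $x_0$, the distinct eigenforms are continuous and have constant multiplicities. Let $\omega$ be one of them, with multiplicity $m$.

Choose a bivector field $\alpha$ with constant coefficients on which the distinct eigenforms take distinct values at $x_0$. Choose an interval around $\omega(\alpha)(x_0)$ whose closure contains none of the other values. Let $\Pi_j$ be the spectral projection of the Hermitian operator $-iF_j(\alpha)$ for this interval. On a fixed neighborhood of $x_0$ and for large $j$, the spectrum stays at a definite distance from the endpoints. So $\Pi_j$ is smooth, has rank $m$, and satisfies
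\[
\|\nabla\Pi_j\|\leq C\big(1+\|\nabla F_j\|\big).
\]
By Lemma \ref{lem:unif} and item $(1)$, we have, uniformly,
\[
\|[F_j,\Pi_j]\|\to0,\qquad\theta_j:=-\tfrac im\tr(F_j\Pi_j)\to\omega.
\]
The forms $\theta_j$ are bounded in $W^{1,2}$, hence $\omega\in W^{1,2}$.

By the Bianchi identity, $d\theta_j=-\frac im\tr(F_j\wedge\nabla\Pi_j)$. The derivative of a projection satisfies $\nabla\Pi_j=[[\nabla\Pi_j,\Pi_j],\Pi_j]$. Moving one commutator onto $F_j$ under the trace, we obtain
\[
|d\theta_j|\leq C\,\|[F_j,\Pi_j]\|\,\|\nabla\Pi_j\|.
\]
The right-hand side tends to zero in $L^2$, so $\omega$ is closed.
\end{proof}

\section{Test geodesics and the obstructions}\label{sec:test}

\subsection{Lowering the curvature along geodesics}
We use the logarithmic cutoff behind Gromov's local flexibility lemma (see B\"ar--Hanke \cite{BH}). Given $\eta,\rho\in(0,1)$, there is a smooth function $\psi\colon[0,\infty)\to[0,1]$ which equals $1$ near $0$, is supported in $[0,\rho)$, and satisfies
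\[
r|\psi'(r)|+r^2|\psi''(r)|\leq\eta.
\]
Indeed, one may take a fixed step function of $(\log r)/L$, with $L$ large.

Let $S\subset\R^n$ be the origin or a coordinate axis, and let $r$ be the distance to $S$. Let $g,\hat g$ be two metrics which agree with the Euclidean metric to first order along $S$. Put $u=\chi\,\psi(r)$, where $\chi\colon S\to[0,1]$ is a fixed smooth function of compact support, and consider
\[
g'=(1-u)g+u\hat g.
\]
We have $\hat g-g=O(r^2)$ and $\partial(\hat g-g)=O(r)$. Therefore, on the support of $u$,
\begin{equation}\label{eq:cut}
\|g'-g\|_{C^1}=O(\rho),\qquad\partial^2g'=(1-u)\,\partial^2g+u\,\partial^2\hat g+O(\eta+\rho).
\end{equation}
The constants depend only on $g$, $\hat g$ and $\chi$. The first derivatives of the three metrics are $O(\rho)$ there, so for every plane
\begin{equation}\label{eq:cutsec}
\sec_{g'}=(1-u)\sec_g+u\sec_{\hat g}+O(\eta+\rho).
\end{equation}

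\begin{prop}\label{prop:metrics}
Let $(B,g)$ be closed and positively curved, with $n\geq3$. Fix $\tau\in[0,1)$, and fix $\ell>0$ smaller than the injectivity radius. There are non-empty $C^2$-open sets $\U_j$ of positively curved metrics such that every sequence $g_j\in\U_j$ satisfies:
\begin{enumerate}[$(1)$]
\item $g_j\to g$ in $C^1$, and $\limsup\|g_j-g\|_{C^2}\leq C_g(1-\tau)$, where $C_g$ depends only on $g$;
\item $\limsup\max\sec_{g_j}\leq\max\sec_g$;
\item every unit speed $g$-geodesic $c\colon[0,\ell]\to B$ is the $C^1$-limit of unit speed $g_j$-geodesics $c_j$ with $\limsup\max K_{c_j}\leq\tau\max\sec_g$.
\end{enumerate}
\end{prop}

We refer to the curves $c_j$ as \emph{test geodesics}.

\begin{proof}
Choose $\tau_j\in(0,1)$ decreasing to $\tau$, and a finite $1/j$-dense set of unit vectors. Each vector defines an embedded geodesic segment on an interval slightly larger than $[0,\ell]$. The unit vectors whose segment meets a given segment form a set of dimension at most $n+1<2n-1$. So we may assume that the chosen segments are pairwise disjoint.

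Take Fermi coordinates along each of them. Apply the construction above, with $\hat g$ the Euclidean metric of these coordinates, $0\leq\chi\leq1-\tau_j$, and $\chi=1-\tau_j$ on $[0,\ell]$. For small $\rho$ the supports are disjoint, and we obtain a metric $g_j'$ on $B$. The segments remain unit speed geodesics, since the 1-jet of the metric along them is unchanged.

By \eqref{eq:cutsec},
\[
\sec_{g_j'}=(1-u)\sec_g+O(\eta+\rho),\qquad\tau_j\leq1-u\leq1,
\]
with $1-u=\tau_j$ along the segments on $[0,\ell]$. Choose $\eta$ and $\rho$ so small that the error terms in \eqref{eq:cut} and \eqref{eq:cutsec} are below $1/j$ and below $\frac12\tau_j\min\sec_g$. Then $g_j'$ is positively curved, and the sequence $g_j'$ satisfies $(2)$ and $(3)$. It also satisfies $(1)$, because the second derivatives of $g$ along the axis of Fermi coordinates are bounded in terms of the curvature.

Curvature and geodesic segments depend continuously on the metric in the $C^2$-topology. Since only finitely many segments are involved for each $j$, we may take for $\U_j$ a sufficiently small neighborhood of $g_j'$.
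\end{proof}

Note that $g_j$-parallel fields along $c_j$ converge uniformly to $g$-parallel fields along $c$, provided their initial values converge.

\subsection{Proof of Theorem \ref{thm:main}}
We start by preparing the limit metric. Choose two points $p_1\neq p_2$ and two distinct numbers $a_1,a_2\in(0,\max\sec_{g_0}]$. In normal coordinates at $p_i$, apply \eqref{eq:cut} and \eqref{eq:cutsec} with $\chi=1$ and with $\hat g$ of constant curvature $a_i$. This produces a metric $g$, as $C^1$-close to $g_0$ as we wish, such that
\[
0<\sec_g<\max\sec_{g_0}+\epsilon
\]
and $g$ has constant curvature $a_i$ near $p_i$.

Let $\U_j$ be given by Proposition \ref{prop:metrics} for $g$ and $\tau=0$. For large $j$, the set $\U_j$ lies in the given $C^1$-neighborhood and satisfies the required curvature bounds. By Lemma \ref{lem:adm}, it suffices to show that, for large $j$, every admissible connection of rank at most $k$ over a metric in $\U_j$ is flat. The last assertion of the theorem then follows from \cite{Strake,Yim}.

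Suppose not. Along a subsequence, we find $g_j\in\U_j$ and non-flat admissible connections of a fixed rank. Put $\Lambda_j=\max\|\Omega_j\|$. The sequence is controlled, so we may assume that $[F_j]\to[F]$ uniformly, with
\begin{equation}\label{eq:nonzero}
\max\|F\|=1.
\end{equation}
We may also assume that $\Lambda_j\to\lambda\in[0,\infty]$. By Theorem \ref{thm:est}$(b)$, along test geodesics we have
\begin{equation}\label{eq:small}
\int_0^\ell\big\|(\nabla_{\dot c_j}F_j)(\dot c_j,\cdot)\big\|^2\longrightarrow0.
\end{equation}
The next two claims give the contradiction.

\begin{claim}
The limit $\lambda$ is not finite.
\end{claim}
\begin{proof}
Suppose that it is, and work in a ball given by Proposition \ref{prop:bounded}. Let $c$ be a short $g$-geodesic in the ball and $Y$ a parallel field along $c$. Pass to the limit along test geodesics, using \eqref{eq:small} and the uniform convergence of $A_j$ and $F_j$. We find that $F(\dot c,Y)$ is parallel for the connection $d+A$.

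Since $F\in W^{1,2}$, Fubini's theorem gives $(\nabla_XF)(X,\cdot)=0$ for all $X$, almost everywhere. Here $\nabla$ is built from $A$ and the Levi-Civita connection of $g$. By \eqref{eq:weak} and Lemma \ref{lem:polar}, $\nabla F=0$. In particular $F$ is of class $C^1$, because $A$ is continuous.

Identify $\Lambda^2TB$ with $\so(TB)$ in such a way that the curvature $R$ of a metric of constant curvature $a$ is multiplication by $a$. We differentiate $\nabla F=0$ in the sense of distributions and antisymmetrize. The product rule applies, since $A$ is continuous and $F$ is $C^1$. By \eqref{eq:weak}, the result is the Ricci identity
\begin{equation}\label{eq:ricci}
\lambda\,[F\alpha,F\beta]=F[R\alpha,\beta],\qquad\alpha,\beta\in\Lambda^2TB.
\end{equation}

For an orthonormal basis $\alpha_p$ of $\Lambda^2T_xB$, set
\[
N=\sum_{p,q}\big\|F[\alpha_p,\alpha_q]\big\|^2,\qquad T=\sum_{p,q}\lr{[F\alpha_p,F\alpha_q],F[\alpha_p,\alpha_q]}.
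\]
These numbers depend only on $[F(x)]$, so they define functions on all of $B$. They are locally constant, since $F$ and the bracket are parallel. Hence they are constant.

Evaluating \eqref{eq:ricci} at $p_1$ and at $p_2$ gives $a_1N=\lambda T=a_2N$. Thus $N=0$. For $n\geq3$, the algebra $\so(n)$ is spanned by its brackets. So $F=0$, which contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{claim}
The limit $\lambda$ is not infinite.
\end{claim}
\begin{proof}
Suppose that it is, and let $\omega_a$ be the eigenforms given by Proposition \ref{prop:unbounded}. The ordered eigenvalues of a Hermitian matrix are Lipschitz functions of the matrix. By \eqref{eq:small}, the oscillation of the eigenvalues of $-iF_j(\dot c_j,Y_j)$ along a test geodesic tends to zero, for parallel unit fields $Y_j$. Passing to the limit, we obtain:
\begin{equation}\label{eq:const}
\text{the unordered tuple }\big(\omega_a(\dot c,Y)\big)_a\text{ is constant along }c,
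\end{equation}
for every $g$-geodesic $c$ and every parallel field $Y$.

Let $O$ be a neighborhood of $p_1$ on which $g$ has constant curvature $a_1$. Let $\omega$ be one of the eigenforms near a regular point of $O$. Along a geodesic, $\omega(\dot c,Y)$ is continuous and, by \eqref{eq:const}, takes finitely many values. It is therefore constant. Hence $(\nabla_X\omega)(X,\cdot)=0$ almost everywhere.

Since $\omega$ is closed, Lemma \ref{lem:polar} shows that $\omega$ is parallel, and in particular smooth. It then commutes with the image of $R$, which is all of $\so(n)$. As $n\geq3$, we get $\omega=0$. Regular points are dense, so all the eigenforms vanish on $O$.

Finally, let $x\in B$ be arbitrary. The vectors $X\in T_xB$ with $\exp_xX\in O$ form a non-empty open set. For such $X$, \eqref{eq:const} gives $\omega_a(X,\cdot)=0$ for all $a$. Thus $F(x)=0$, which again contradicts \eqref{eq:nonzero}.
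\end{proof}

This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:pinched}}
Let $g$ be the metric of curvature $1$ on $S^4$. We need the eigenvalue estimate of Gallot--Meyer \cite{GM} for forms that are defined only up to sign.

\begin{lem}\label{lem:GM}
Let $O\subseteq S^4$ be open. Let $\omega$ be a continuous closed 2-form of class $W^{1,2}_{loc}$ on $O$, with values in a flat Euclidean line bundle. Suppose that $|\omega|$ extends continuously by zero to $S^4$, and that $\nabla\omega\in L^2(O)$. Then
\[
\int_O\big(|\delta\omega|^2+3|\nabla\omega|^2\big)\geq12\int_O|\omega|^2.
\]
\end{lem}
\begin{proof}
For $t>0$, the form $\omega_t=(1-t/|\omega|)_+\,\omega$ has compact support in $O$. Weitzenb\"ock's formula applies to it:
\[
\int\big(|d\omega_t|^2+|\delta\omega_t|^2\big)=\int\big(|\nabla\omega_t|^2+4|\omega_t|^2\big).
\]
We have $|\nabla\omega_t|\leq2|\nabla\omega|$, and $\nabla\omega_t\to\nabla\omega$ almost everywhere as $t\to0$. Dominated convergence gives
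\[
\int|\delta\omega|^2=\int\big(|\nabla\omega|^2+4|\omega|^2\big).
\]
Each component of $\delta\omega$ is a sum of three components of $\nabla\omega$, and no component is used twice. So $|\delta\omega|^2\leq3|\nabla\omega|^2$. It follows that $\int|\nabla\omega|^2\geq2\int|\omega|^2$, and then that $\int|\delta\omega|^2\geq6\int|\omega|^2$.
\end{proof}

Apply Proposition \ref{prop:metrics} to $g$, with $\tau<1$ so close to $1$ that $\U_j$ lies in the given $C^2$-neighborhood for large $j$.

\begin{claim}\label{claim:bound}
For large $j$, every admissible connection of rank at most four over a metric in $\U_j$ satisfies $\|\Omega\|\leq j$.
\end{claim}

The theorem follows from this claim. Fix one large $j$ and put $\U=\U_j$; we may assume that the metrics in $\U$ have bounded volume. By Lemma \ref{lem:adm} and Chern--Weil theory, the normal bundles in question have bounded Pontryagin and Euler numbers. These numbers and the rank determine a vector bundle over $S^4$.

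\begin{proof}[Proof of Claim \ref{claim:bound}]
Suppose not. Along a subsequence, there are $g_j\in\U_j$ and admissible connections on bundles $E_j$ with $\Lambda_j=\max\|\Omega_j\|\to\infty$. After adding trivial summands, we may assume that $E_j$ is oriented of rank four. Let $s_j$ be the functions in \eqref{eq:adm}, normalized to vanish at a fixed point. By Theorem \ref{thm:est}$(a)$, we may assume that $s_j/\Lambda_j^2$ converges uniformly to a function $s$.

Let $\Lambda_jF_j^\pm$ be the curvatures of the rank three bundles $\Lambda^\pm E_j$. For $T\in\so(4)$, the induced elements $T^\pm\in\so(3)$ satisfy $2\|T\|^2=\|T^+\|^2+\|T^-\|^2$. Hence both sequences $F_j^\pm$ are controlled.

By Lemma \ref{lem:unif} and Proposition \ref{prop:unbounded}, we may pass to limits. These have eigenforms $0,\omega_+,-\omega_+$ and $0,\omega_-,-\omega_-$. The functions $|\omega_\pm|$ are continuous on $S^4$, and they do not both vanish identically. Every point of $O_\pm=\{\omega_\pm\neq0\}$ is regular. So on $O_\pm$, the form $\omega_\pm$ is a closed $W^{1,2}_{loc}$ form with values in a flat line bundle.

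Let $c\colon[0,\ell]\to S^4$ be a unit speed geodesic, with a parallel orthonormal frame $\dot c,Y_1,Y_2,Y_3$. Approximate it by test geodesics $c_j$ with parallel orthonormal frames $\dot c_j,Y_{j,b}$. The functions
\[
f_{j,b}^\pm=\|F_j^\pm(\dot c_j,Y_{j,b})\|
\]
converge uniformly to $f_b^\pm=|\omega_\pm(\dot c,Y_b)|$. Moreover,
\[
\sum_{\pm,b}(f^\pm_{j,b})^2=\frac{2\|Z_j\|^2}{\Lambda_j^2},\qquad\sum_{\pm,b}\big((f^\pm_{j,b})'\big)^2\leq\frac{2\|Z_j'\|^2}{\Lambda_j^2}.
\]
By Theorem \ref{thm:est}$(b)$, the derivatives $(f^\pm_{j,b})'$ are bounded in $L^2$.

Fix $\varphi\in C_c^\infty(0,\ell)$ with $\varphi\geq0$ and $\int\varphi=1$. Multiply \eqref{eq:adm} by $\varphi$ and integrate along $c_j$. Since $\limsup\max K_{c_j}\leq\tau$, weak lower semicontinuity gives
\begin{equation}\label{eq:limitineq}
\sum_{\pm,b}\int_0^\ell\varphi\,\big((f_b^\pm)'\big)^2\leq\tau\int_0^\ell\Big(\varphi\sum_{\pm,b}(f_b^\pm)^2+2\varphi''\,(s\circ c)\Big).
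\end{equation}

Now integrate \eqref{eq:limitineq} over all initial orthonormal frames. Parallel transport along the geodesic of the first vector preserves the natural measure on the frame bundle. So the term containing $s$ contributes a multiple of $\int\varphi''=0$. Along almost every geodesic, and at almost all times at which it lies in $O_\pm$, we have
\[
|(f_b^\pm)'|=|(\nabla_{\dot c}\omega_\pm)(\dot c,Y_b)|.
\]

It remains to compute two averages over the unit vectors $X\in\R^4$. The mean of $|\omega(X,\cdot)|^2$ is $\frac12|\omega|^2$. With $S_{abc}=\nabla_a\omega_{bc}$, the mean of $|(\nabla_X\omega)(X,\cdot)|^2$ is
\[
\frac1{24}\Big(|\delta\omega|^2+\sum S_{abc}^2+\sum S_{abc}S_{bac}\Big)=\frac1{24}\big(|\delta\omega|^2+3|\nabla\omega|^2\big).
\]
Here we used $\sum S_{abc}^2=2|\nabla\omega|^2$, and that $d\omega=0$ implies $\sum S_{abc}S_{bac}=\frac12\sum S_{abc}^2$. We conclude that
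\[
\sum_\pm\int_{O_\pm}\big(|\delta\omega_\pm|^2+3|\nabla\omega_\pm|^2\big)\leq12\,\tau\sum_\pm\int_{O_\pm}|\omega_\pm|^2.
\]
In particular $\nabla\omega_\pm\in L^2(O_\pm)$, so Lemma \ref{lem:GM} applies. Since $\tau<1$, it forces $\omega_+=\omega_-=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:pinched}.\qed

\end{document}
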